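\documentclass[10pt,journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate,cite}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\pd}{p_{\mathsf d}}
\newcommand{\pr}{p_{\mathsf r}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oY}{\overline{Y}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\title{Sharp Finite-State Approximations of Channels\\with Timing Synchronization Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the deletion-replication channel is approximated by finite-state channels whose timing state takes $2m+1$ values. The approximations of Iyengar, Siegel and Wolf clip the drift at $\pm m$. When deletions and replications are equally likely, we show that their error is $O(1/m)$, uniformly in the block length and the input distribution, and that this order is attained. For all parameters we find the growth of $m$ that is necessary and sufficient for convergence, and we disprove the conjectured monotonicity in $m$. We then replace clipping by an output buffer. For all parameters, the resulting channels bound every information rate, and the capacity, from above. Their error is at most $(\pi^2\sigma^2/2+o(1))/m^2$ nats, where $\sigma^2$ is the variance of the number of copies of a symbol. No causal buffer has a smaller worst-case constant. For the deletion channel, uniform inputs attain it.
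\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{nformation} rates of a finite-state channel (FSC) can be estimated by simulation and optimized by iterative algorithms. These tools do not apply directly to channels with synchronization errors, because the drift between input and output is unbounded. The usual remedy is to confine the drift to a window. Iyengar, Siegel and Wolf \cite{isw} analyzed this remedy for the \emph{deletion-replication channel} (DRC). Their convergence results give no rate, and they need a window that is large relative to the fluctuations of the drift over a whole block. Computations are run in the opposite regime, with a fixed window and a very long block.

In this paper we find the error of this approximation in the regime in which it is used. We then construct a second family of FSCs that works for every DRC and has a quadratically smaller error, and we prove a matching converse.

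Section \ref{sec_sec} defines the channels and reviews earlier work. Section \ref{sec_clip} treats the channels of \cite{isw}, and Section \ref{sec_buf} treats the new ones. Section \ref{sec_conc} lists what remains open. Three lemmas are proved in the appendices.

\section{Synchronization Error Channels}\label{sec_sec}

\begin{rem}[Notation]
Logarithms are natural, $h_2$ is the binary entropy function and $h$ is differential entropy. We write $[n]=\{1,\dots,n\}$, $[a:b]=\{a,\dots,b\}$ and $X_{[n]}=(X_1,\dots,X_n)$. Script letters denote infinite sequences, and $x^k$ is the string of $k$ copies of $x$. Unless stated otherwise, constants in $O(\cdot)$ and the positive constants $c$ depend only on the channel parameters. We will use the following fact, which follows by conditioning on whether the two outputs agree. If $X_{[k]}$ is binary and $\Prob(\oY\ne\oY')=\eta$, then
\begin{equation}\label{eq_cont}
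|I(X_{[k]};\oY)-I(X_{[k]};\oY')|\le h_2(\eta)+\eta k\log2 .
\end{equation}
\end{rem}

\begin{defn}[DRC]
Let $(\pd,\pr)\in[0,1)^2\setminus\{(0,0)\}$. Let $K_1,K_2,\dots$ be i.i.d.\ and independent of the binary input, with law
\[
P_K(0)=\pd,\qquad P_K(k)=(1-\pd)(1-\pr)\pr^{k-1}\quad(k\ge1).
\]
The DRC replaces $X_t$ by $K_t$ copies of itself. On input $X_{[n]}$ its output is $\oY=Y_{[N_n]}$, where $N_n=K_1+\dots+K_n$.\hfill$\square$
\end{defn}

The mean and variance of $K$ are
\[
\mu=\frac{1-\pd}{1-\pr},\qquad \sigma^2=\frac{(1-\pd)(\pd+\pr)}{(1-\pr)^2}.
\]
The case $\pd=\pr=p$ is the \emph{symmetric} DRC (SDRC), and the case $\pr=0$ is the \emph{binary deletion channel} (BDC). Put $I_n=\frac1nI(X_{[n]};\oY)$, and write $I_\cX=\lim_nI_n$ for a stationary input. The capacity is $C=\lim_n\max I_n$ \cite{dob}. We denote by $\cX_\alpha$ the input with $X_1$ uniform and independent Bernoulli$(\alpha)$ \emph{flips} $F_t=\mathbf 1\{X_t\ne X_{t-1}\}$, and its rate by $I_{(\alpha)}$. Thus $I_{(1/2)}$ is the symmetric information rate (SIR).

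Let $\Gamma_i$ be the index of the input copied to $Y_i$, with $\Gamma_0=0$. The increments $G_i=\Gamma_i-\Gamma_{i-1}$ are independent \cite[\S III]{isw}. For $i\ge2$,
\[
\Prob(G_i=0)=\pr,\qquad \Prob(G_i=g)=(1-\pr)(1-\pd)\pd^{g-1}\quad(g\ge1),
\]
so $G_i$ has mean $1/\mu$ and variance $\sigma^2/\mu^3$. The variable $G_1$ has this law conditioned to be positive.

\begin{defn}[Clipped Channel {\cite[\S V-A]{isw}}]
For $m\ge1$, let $Z^\star_0=0$ and
\[
Z_i^\star=\max\{-m,\min\{m,Z^\star_{i-1}+1-G_i\}\},\qquad \Gamma_i^\star=i-Z_i^\star,\qquad Y_i^\star=X_{\Gamma_i^\star}.
\]
The output $\oY^\star$ consists of the $Y_i^\star$ with $\Gamma_i^\star\le n$. We write $I^\star_{n,m}=\frac1nI(X_{[n]};\oY^\star)$, and $I^\star_\cX(m)$, $I^\star_{(\alpha)}(m)$ and $C^\star(m)$ for the rates and the capacity.\hfill$\square$
\end{defn}

\subsection{Prior work}

The approximation theorem of \cite[\S V]{isw} has two parts. For fixed $n$, $\liminf_mI^\star_{n,m}=I_n$. For the SDRC with a stationary ergodic input,
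\begin{equation}\label{eq_isw}
\liminf_{n\to\infty}I^\star_{n,m(n)}=I_\cX\qquad\text{if }m(n)=\omega(\sqrt n).
\end{equation}
Neither part implies that $C^\star(m)\to C$. On the basis of simulations of the SIR, it is also conjectured there that $I^\star_{n,m}$ is non-increasing in $m$. Bounded drift had been used before, for decoding \cite{dm} and for numerical bounds \cite{mtl}.

The standard quantitative approximation reveals the boundaries of blocks of $m$ inputs, at a cost of $O(m^{-1}\log m)$ per symbol \cite{fd,km}. Recent work on the BDC gives close numerical bounds on the capacity \cite{pap}, positivity of the SIR \cite{jp}, and its order as $\pd\to1$ \cite{sun}. Sun \cite{sun} reveals the drift only up to a coarse grid. For a grid of width $m$ this costs $O(m^{-2})$ per symbol, the order that appears in Section \ref{sec_buf}. He uses this to bound the SIR from below. Our Appendix \ref{app_loc} compares block sums of the input and the output, as do \cite{jp,sun}.

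The release rule of our buffer is the battery policy of Li, Khisti and Mahajan \cite{lkm} for smart-meter privacy. Its invariance property and the single-letter formula for its leakage are theirs. The occupancy law that we choose is the discrete form of the classical density of least Fisher information on an interval \cite{bic,fs}.

\subsection{Contributions}

For the SDRC we replace \eqref{eq_isw} by the bound $|I^\star_{n,m}-I_n|=O(1/m)$, valid for all $n$, $m$ and inputs (Theorem \ref{thm_unif}). In particular $C^\star(m)\to C$. The order $1/m$ is optimal for every $p$ (Theorem \ref{thm_first}). For a general DRC, the clipped channels converge for all inputs if and only if $m(n)\to\infty$ and $\liminf m(n)/n\ge|\mu-1|$ (Theorem \ref{thm_crit}). The monotonicity conjecture is false, already for the SDRC with a Markov input (Theorem \ref{thm_order}).

For every DRC we then construct indecomposable FSCs whose rates exceed the true ones by at most $(\pi^2\sigma^2/2+o(1))/m^2$ (Theorem \ref{thm_buf}). The constant is optimal among all causal buffers of the same size (Theorem \ref{thm_conv} and Corollary \ref{cor_opt}). This does not follow from the converse in \cite{lkm}. That converse concerns what a buffer reveals about the timing noise, whereas we need what it reveals about the \emph{input} to a receiver that already has the output.

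\section{Approximation by Clipping the Drift}\label{sec_clip}

\subsection{The Clipped Channel in Input Time}

To compare the two channels for arbitrary inputs, we couple them so that most input symbols are treated alike. Let $K^\star_t$ be the number of copies of $X_t$ made by the clipped channel, and let $D_t=K^\star_1+\dots+K_t^\star-t\in[-m:m]$. Let $K'_t$ be further i.i.d.\ variables with the law of $K$ given $K\ge1$.

\begin{lem}[Coupling]\label{lem_coup}
The clipped channel can be generated as follows, where $d=D_{t-1}$.
\begin{enumerate}[(i)]
\item If $K_t\ge1$, then $K^\star_t=\min\{K_t,m-d+1\}$.
\item If $K_t=0$, then $K_t^\star=0$ for $|d|<m$, $K^\star_t$ is Bernoulli$(\pr)$ for $d=m$, and $K_t^\star=\min\{K_t',2m+1\}$ for $d=-m$.
\end{enumerate}
For the SDRC, the Markov chain $D_t$ has the stationary law
\begin{equation}\label{eq_stat}
\varpi_m(d)=\lambda_m\ \ (d<m),\qquad\varpi_m(m)=\frac{\lambda_m}{1-p},\qquad\lambda_m=\Big(2m+\frac1{1-p}\Big)^{-1}.
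\end{equation}
\end{lem}
\begin{IEEEproof}
Put $i=t-1+d$. Knowing $K^\star_{[t-1]}$ amounts to knowing $Z^\star_{[i]}$ and that $Z^\star_{i+1}\le d$. The symbol $X_t$ survives if and only if $Z^\star_{i+1}=d$. Downward jumps are geometric, so this has conditional probability $1-\pd$ if $|d|<m$, and $1$ if $d=-m$. If $d=m$, then $Z_i^\star=m$, the condition is vacuous, and the probability is $1-\pd(1-\pr)$. A surviving symbol is replicated with probability $\pr$ at each step until $Z^\star$ reaches $m$. This is the law in (i) and (ii).

Under \eqref{eq_stat}, the downward flow from $d+1$ to $d$ is $\lambda_mp$. The upward flow across the same cut is $\lambda_m\big(p^{d+m+1}+\sum_{j=1}^{d+m}(1-p)p^j\big)=\lambda_mp$.
\end{IEEEproof}

We call $t$ a \emph{wall time} if $|D_t|=m$. We can have $K^\star_t<K_t$ only if $D_t=m$, and $K_t^\star>K_t$ only if $K_t=0$ and $t-1$ is a wall time.

\subsection{The Approximation Error for the SDRC}

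Wall times have density of order $1/m$, so describing them separately would cost $m^{-1}\log m$ per symbol. They come in clusters, and this removes the logarithm.

\begin{thm}[Uniform Approximation]\label{thm_unif}
For the SDRC, for all $n,m\ge1$ and all laws of $X_{[n]}$,
\[
|I^\star_{n,m}-I_n|=O(1/m),
\]
with a constant depending only on $p$. In particular, $|C^\star(m)-C|=O(1/m)$.
\end{thm}
\begin{IEEEproof}
Let $\tau_1<\tau_2<\cdots$ be the wall times, and let $\nu$ be the number of them in $[n]$. If $|D_t|<m$, then $|D_{t+1}|\le|D_t+K_{t+1}-1|$, so the conditional mean of $D_{t+1}^2-D_t^2$ is at most $\sigma^2$. From either wall the chain moves inward by one with probability $p(1-p)$, so there the conditional mean is at most $-p(1-p)(2m-1)$. Hence
\[
0\le\E D_{n+1}^2\le\sigma^2(n+1)-p(1-p)(2m-1)\,\E\nu ,
\]
which gives $\E\nu=O(n/m)$.

Let $V$ record whether $\tau_1\le n$, the value of $\tau_1$ if so, and for each $j\le\nu$ the four quantities
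\[
\mathrm{sgn}\,D_{\tau_j},\qquad(K_{\tau_j}-K^\star_{\tau_j})^+,\qquad(K^\star_{\tau_j+1}-K_{\tau_j+1})^+,\qquad\tau_{j+1}-\tau_j .
\]
We bound $H(V)$ with a prefix code in which the integer $k$ has length $O(\log(k+2))$. Given $K^\star_{[\tau_j]}$, the second and third quantities have geometric tails. One step after a wall time, the distance from that wall has bounded mean. The chain then follows the walk $N_t-t$ until the next wall time. A nondegenerate mean-zero walk of finite variance, started at $x\ge0$, stays positive for $s$ steps with probability $O((x+1)/\sqrt s)$ \cite[\S5.1]{ll}. So the fourth quantity exceeds $s$ with conditional probability $O(s^{-1/2})$. Each quadruple therefore has conditional expected length $O(1)$, and together they cost $O(\E\nu)$.

Kolmogorov's inequality gives $\Prob(\tau_1\le n)\le\sigma^2n/m^2$. Since $h_2(q)\le q\log(e/q)$ and $\log(\tau_1+2)\le\log(3m^2)+\tau_1/m^2$, the first two entries of $V$ cost $O(nm^{-2}\log(2m))$. Thus $H(V)=O(n/m)$.

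The copies of $X_{[\tau_j]}$ end at position $\tau_j+D_{\tau_j}$ of $\oY^\star$, and $V$ determines this position. Therefore $(\oY^\star,V)$ determines $\oY$. Conversely, $\oY$, $V$ and the at most $\nu$ symbols $X_t$ with $K_t=0<K_t^\star$ determine $\oY^\star$. Hence $n|I^\star_{n,m}-I_n|\le H(V)+\E\nu\log2=O(n/m)$.
\end{IEEEproof}

Our lower bounds use inputs with long runs. The next lemma is proved in Appendix \ref{app_sparse}.

\begin{lem}[Long Runs]\label{lem_sparse}
For all sufficiently small $\alpha$:
\begin{enumerate}[(i)]
\item for any DRC, $I_{(\alpha)}\le\frac12\alpha\log\frac1\alpha+O(\alpha)$;
\item for the SDRC and $m=\lfloor\alpha^{-2/3}\rfloor$, $I^\star_{(\alpha)}(m)-I_{(\alpha)}\ge c\,m^{-7/4}$.
\end{enumerate}
\end{lem}

An expansion that is uniform in $\alpha$ turns the weak bound (ii) into a sharp one.

\begin{thm}[First-Order Term]\label{thm_first}
For the SDRC there are numbers $\kappa$ and $\kappa_\alpha$, $\alpha\in(0,1)$, such that as $m\to\infty$,
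\[
C^\star(m)=C+\frac\kappa m+o\Big(\frac1m\Big),\qquad I^\star_{(\alpha)}(m)=I_{(\alpha)}+\frac{\kappa_\alpha}m+O\Big(\frac{\log^2m}{m^2}\Big),
\]
the latter uniformly in $\alpha$. Moreover, $\kappa_\alpha>0$ for all sufficiently small $\alpha$. Thus the order in Theorem \ref{thm_unif} is optimal for every $p\in(0,1)$.
\end{thm}
\begin{IEEEproof}
Fix a block length $k\ge2$. For a law $P$ of $X_{[k]}$, let $J(P)$ be the mutual information across the SDRC. Let $J_m(d,P)$ be that across the clipped channel started from $D_0=d$, and set
\[
\Psi_m(P)=\sum_d\frac{\varpi_m(d)}{\lambda_m}\big(J_m(d,P)-J(P)\big).
\]
Cut a long input into blocks of length $k$ and reveal the output length of each block, at a cost of $O(\log k)$ per block. The blocks then pass through conditionally independent channels. Their initial states are known to the receiver and converge in law to $\varpi_m$. Independent input blocks are optimal for such channels, so
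\begin{equation}\label{eq_blk}
kC^\star(m)=\max_P\,[J(P)+\lambda_m\Psi_m(P)]+O(\log k),\qquad kC=\max_PJ(P)+O(\log k).
\end{equation}
The blocks of $\cX_\alpha$ become independent once the first symbol of each is revealed, which changes the information by $O(1)$ per block. Hence \eqref{eq_blk} also holds for $I^\star_{(\alpha)}(m)$ and $I_{(\alpha)}$, with $P$ fixed to be the block law $P_\alpha$ of $\cX_\alpha$.

Let $m$ be large, $m\le m'\le2m$ and $k=\lfloor cm^2/\log m\rfloor$. If $c$ is small, the Chernoff bound shows that with probability $1-O(m^{-10})$ we have $|N_t-t|<m/4$ and $K_t'<m/4$ for all $t\le k$. On this event, a chain started at distance less than $m$ from one wall does not reach the other. Its output is therefore the same for the parameters $m$ and $m'$. A chain started at distance at least $m$ from both walls gives the output of the SDRC. By \eqref{eq_cont} and \eqref{eq_stat}, $\Psi_{m'}(P)=\Psi_m(P)+O(1)$ uniformly in $P$.

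Put $a(m)=(I^\star_{(\alpha)}(m)-I_{(\alpha)})/\lambda_m$. We have shown that
\[
a(m')=\Psi_m(P_\alpha)/k+O(m^{-1}\log^2m)\qquad(m\le m'\le2m).
\]
So $a(m')-a(m)=O(m^{-1}\log^2m)$ in this range. Summing over dyadic ranges extends this to all $m'\ge m$, and the expansion follows with $\kappa_\alpha=\frac12\lim a(m)$. If $\kappa_\alpha\le0$, the expansion bounds the error above by $O(m^{-2}\log^2m)$. For small $\alpha$ this contradicts Lemma \ref{lem_sparse}(ii).

For the capacity, put $a(m)=(C^\star(m)-C)/\lambda_m$ and $\Phi(\lambda)=\max_P[J(P)+\lambda\Psi_m(P)]$. Then
\[
a(m')=\frac{\Phi(\lambda_{m'})-\Phi(0)}{k\lambda_{m'}}+O(m^{-1}\log^2m)\qquad(m\le m'\le2m).
\]
Since $\Phi$ is convex and $\lambda_{m'}\le\lambda_m$, we get $a(m')\le a(m)+O(m^{-1}\log^2m)$. This again extends to all $m'\ge m$. The sequence $a(m)$ is bounded by Theorem \ref{thm_unif}, so it converges.
\end{IEEEproof}

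It follows that the extrapolated value $2I^\star_{(\alpha)}(2m)-I^\star_{(\alpha)}(m)$ is within $O(m^{-2}\log^2m)$ of $I_{(\alpha)}$. This applies to the SIRs simulated in \cite{isw}.

\subsection{Convergence for the General DRC}

\begin{thm}[Convergence Criterion]\label{thm_crit}
For any DRC and any sequence $m(n)\ge1$, the following are equivalent.
\begin{enumerate}[(i)]
\item $I^\star_{n,m(n)}-I_n\to0$ uniformly over all input laws.
\item $I^\star_{n,m(n)}\to I_{(\alpha)}$ under the input $\cX_\alpha$, for every $\alpha\in(0,1)$.
\item $m(n)\to\infty$ and $\liminf_nm(n)/n\ge|\mu-1|=|\pd-\pr|/(1-\pr)$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Clearly (i) implies (ii). Assume (iii). If $\mu=1$, then (i) follows from Theorem \ref{thm_unif}. Otherwise let $n_1=\lfloor(1-\eta)n\rfloor$ with $\eta>0$. By the law of large numbers, with probability $1-o(1)$ there is no wall time in $[n_1]$. For either channel, the mutual informations for $n$ and for $n_1$ inputs differ by at most $(n-n_1)\log2+O(\log n)$. Now \eqref{eq_cont} and $\eta\to0$ give (i).

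Suppose (iii) fails. Along a subsequence, either $m=m(n)$ is constant, or $\mu\ne1$ and $m/n\to\gamma|\mu-1|$ with $\gamma\in[0,1)$. Put $\gamma=0$ in the first case. Let $w=m$ if $\mu>1$, and $w=-m$ otherwise. We claim that there is an integer $r$ such that for every $\eta>0$ and all large $n$ in the subsequence,
\begin{equation}\label{eq_stuck}
\Prob(|Z_i^\star-w|<r)\ge0.95\qquad\text{for all }i\ge(\gamma\mu+\eta/2)n .
\end{equation}
In the first case take $r=2m+1$. In the second, $\Delta_i=|Z_i^\star-w|$ satisfies $\Delta_i\le(\Delta_{i-1}+\zeta_i)^+$, where $\zeta_i=\mathrm{sgn}(w)(G_i-1)$ has mean $-|\mu-1|/\mu$ for $i\ge2$. Hence
\[
\Delta_i\le\max\Big\{m+\sum_{l=1}^i\zeta_l,\ \max_{1\le j\le i}\sum_{l=j+1}^i\zeta_l\Big\}.
\]
In the stated range the first term is negative with probability $1-o(1)$. The second is stochastically bounded by the supremum of a walk with negative drift. This proves \eqref{eq_stuck}.

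Take the input $\cX_\alpha$ with $\alpha$ small in terms of $r$. For $(\gamma+\eta)n\le t\le n-2r$, let $i_\pm=t+w\pm r$. Let $A_t$ indicate that $\oY^\star$ has symbols at both positions $i_\pm$ and that they differ. By \eqref{eq_stuck}, with probability at least $0.9$,
\[
t-2r<\Gamma^\star_{i_-}<t<\Gamma^\star_{i_+}<t+2r .
\]
So $\Prob(A_t=1\mid F_t=1)\ge0.9(1-4r\alpha)\ge0.8$. The increments of $\Gamma^\star$ are at most $\max\{G_i,1\}$, so $\Prob(A_t=1)=O(r\alpha)$. Keeping only the term $F_t=1$ of the mutual information,
\[
I(F_t;\oY^\star)\ge I(F_t;A_t)\ge\alpha\Big(0.8\log\frac1{\Prob(A_t=1)}-\log2\Big)\ge0.7\,\alpha\log\frac1\alpha .
\]
Let $n_1=\lfloor(\gamma-\eta)^+n\rfloor$. With probability $1-o(1)$ there is no wall time in $[n_1]$, so $I(X_{[n_1]};\oY^\star)\ge n_1I_{(\alpha)}-o(n)$. The vector $X_{[n_1]}$ and the later flips are mutually independent, so these lower bounds add. Letting $\eta\to0$, we obtain along the subsequence
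\[
\liminf I^\star_{n,m(n)}\ge\gamma I_{(\alpha)}+0.7(1-\gamma)\,\alpha\log\tfrac1\alpha .
\]
By Lemma \ref{lem_sparse}(i) this exceeds $I_{(\alpha)}$ for small $\alpha$, so (ii) fails.
\end{IEEEproof}

The failure can also affect the capacity. For the BDC the clipped channel makes at most $m$ deletions in all, so $C^\star(m)=\log2$ for every $m$.

\subsection{The Monotonicity Conjecture}

\begin{thm}[No Total Ordering]\label{thm_order}
Let $1\le m<m'$. There is a stationary ergodic Markov input of finite order with the following property. For the SDRC with $p$ sufficiently close to $1$, we have $I^\star_\cX(m)<I^\star_\cX(m')$, and hence $I^\star_{n,m}<I^\star_{n,m'}$ for all large $n$.
\end{thm}
\begin{IEEEproof}
Let $\epsilon=1-p$. Constants in this proof depend on $m$ and $m'$, but not on $\epsilon$. We compare $X_t$ with the aligned output $Y^\star_{t+m}$; the two agree while $Z^\star=m$.

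Call a step of $Z^\star$ \emph{regular} if it goes up or stays at $m$. From every state, a step is irregular with probability at most $\epsilon$. From $m$, the jump to $-m$ has probability $\epsilon p^{2m}$, and the other irregular steps have probability $O(\epsilon^2)$. A \emph{burst} is a jump from $m$ to $-m$ followed by $2m$ regular steps. It overwrites $2m$ consecutive symbols of the aligned output by the input symbol that follows them.

Consider a window of bounded length, extended by $4m$ steps to the left. Two irregular steps in the extended window have probability $O(\epsilon^2)$, and $2m$ regular steps lead from any state to $m$. So, except with probability $O(\epsilon^2)$, the window is noiseless apart from at most one burst. The same holds for $m'$.

Put $w=2m$, $w'=2m'$ and $k=2w'$. The input is a sequence of frames with a uniformly random phase. The frames are independent, and each is equally likely to be
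\[
a=1^{3k}\,0^{w+1}\,1^{k+1}\,0^{w}\qquad\text{or}\qquad b=1^{3k+1}\,0^{w}\,1^{k}\,0^{w+1}.
\]
The long run of ones marks the phase, so this is a stationary ergodic Markov process of finite order. The words differ only at the positions $i=3k+1$ and $j=4k+w+2$.

With parameter $m$, one burst turns either word into $y=1^{3k}0^{w+1}1^k0^{w+1}$. Reveal the phase, all other frames, and the states at the ends of all frames. Consider the event that the state is $m$ at the end of this frame and of the preceding one, and that the aligned output in this frame is $y$. It has probability $\Theta(\epsilon)$ under each word, and on it no other output depends on the frame. So the equivocation is at least $c\epsilon$ per frame.

With parameter $m'$, we claim that $a$ and $b$ cannot give the same aligned output if each suffers at most one burst. Suppose they do. No burst covers both $i$ and $j$. So one word is changed at $i$, and the other is changed at $j$ and is intact on $[i-1:i+w+1]$. If $b_i$ is changed to $0$, the output has $w'+1>w+1$ consecutive zeros through $i$, whereas $a_{i-1}=a_{i+w+1}=1$. If $a_i$ is changed to $1$, the copied symbol lies beyond $i+w$. Then position $i+1$ also becomes $1$, whereas $b_{i+1}=0$. This proves the claim.

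The phase has bounded entropy. Given the phase, each frame can be decoded with error probability $O(\epsilon^2)$. By Fano's inequality the equivocation per frame is $O(\epsilon^2\log\frac1\epsilon)$, which is less than $c\epsilon$ for small $\epsilon$.
\end{IEEEproof}

For a fixed large $n$, continuity in the input law gives the same strict inequality for a Markov input whose transition probabilities are all positive.

\section{Approximation by Buffering the Output}\label{sec_buf}

Clipping changes the output string. We now keep the string and change only the times at which the receiver obtains its symbols. If the copies of $X_t$ were delivered at time $t$, the receiver would learn the drift exactly. A buffer hides the drift within a window.

\begin{defn}[Schedule]\label{def_sched}
A \emph{schedule of size $2m$} consists of random non-negative integers $S_0,R_1,R_2,\dots$ such that
\[
S_t=S_0+N_t-(R_1+\dots+R_t)\in[0:2m]\qquad(t\ge0).
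\]
Here $S_0$ is a function of a variable $\Omega$ that is independent of the input and of the $K_t$, and $R_t$ is a function of $(\Omega,X_{[t]},K_{[t]})$. A first-in first-out buffer starts with $S_0$ zeros. At time $t$ it receives $X_t^{K_t}$ and releases its first $R_t$ symbols as a string $O_t$. Its content is then a string $B_t$ of length $S_t$. We set
\[
I^\circ_{n,m}=\tfrac1nI(X_{[n]};S_0,O_{[n]},B_n).\tag*{$\square$}
\]
\end{defn}

Including $S_0$ and $B_n$ does not affect rates. The triples $(S_0,O_{[n]},B_n)$ and $(S_0,R_{[n]},\oY)$ determine each other, so
\begin{equation}\label{eq_gap}
n(I^\circ_{n,m}-I_n)=I(X_{[n]};S_0,R_{[n]}\mid\oY)\ge0 .
\end{equation}

\subsection{Constructing the Buffered FSCs}

Let $S$ be independent of $K$, with law
\[
\xi(s)=\frac1{m+1}\sin^2\frac{\pi(s+1)}{2m+2}\quad\text{for }s\in[0:2m],\qquad\xi(s)=0\quad\text{otherwise}.
\]
Let $\bar\xi$ be the law of $S+K$, and put $\varepsilon_m=I(K;S+K)=H(\bar\xi)-H(\xi)$. The following estimate is proved in Appendix \ref{app_eps}.

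\begin{lem}\label{lem_eps}
$\displaystyle\varepsilon_m\le\frac{\pi^2\sigma^2}{2(m+1)^2}+O\Big(\frac{\log(m+1)}{m^3}\Big)$.
\end{lem}

\begin{defn}[Buffered Channel]\label{def_buf}
The \emph{buffered channel} has input $X_t$, output $O_t$ and state $B_t$. It draws $S_0$ from $\xi$, and it draws $R_t$ with fresh randomness by the rule of \cite{lkm},
\[
\Prob(R_t=r\mid S_{t-1}+K_t=w)=P_K(r)\,\xi(w-r)/\bar\xi(w).\tag*{$\square$}
\]
\end{defn}

This channel has $2^{2m+1}-1$ states, fewer than the $(2m+1)2^{2m}$ states of the FSC in \cite{isw}. Given the input and the released strings, only the occupancy $S_t$ is hidden. So likelihoods are again computed on a trellis with $2m+1$ states.

\begin{thm}[Approximating the DRC]\label{thm_buf}
For every DRC and every $m\ge1$, the buffered channel is equivalent to an indecomposable FSC with finite alphabets. For all $n$ and all laws of $X_{[n]}$,
\[
0\le I^\circ_{n,m}-I_n\le\varepsilon_m .
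\]
In particular, its capacity satisfies $C\le C^\circ(m)\le C+\varepsilon_m$.
\end{thm}
\begin{IEEEproof}
Suppose that $S_{t-1}$ has law $\xi$ and is independent of $R_{[t-1]}$. Then $(R_t,S_t)$ has law $P_K\times\xi$ and is independent of $R_{[t-1]}$. By induction the $R_t$ are i.i.d.\ with law $P_K$, and $(R_t,S_{t-1}+K_t)$ has the law of $(K,S+K)$. The input is independent of $(K_{[n]},S_0,R_{[n]})$, and $\oY$ is a function of $(X_{[n]},K_{[n]})$. So the conditional information in \eqref{eq_gap} is at most
\[
I(K_{[n]};S_0,R_{[n]})\le H(R_{[n]})-H(R_{[n]}\mid K_{[n]},S_0)=nH(K)-nH(K\mid S+K)=n\varepsilon_m .
\]

If $\pr=0$, every $O_t$ has length at most one. Let $\pr>0$ and $r>2m$. Then $P_K(r+s'-s)$, $P_K(r)$ and $\bar\xi(r+s')$ all lie in their geometric ranges, so
\[
\Prob(R_t=r,\ S_t=s'\mid S_{t-1}=s)=\text{const}\cdot\pr^{\,r-s}\xi(s').
\]
Thus, given $R_t>2m$, the part of $O_t$ after its $(2m+1)$st symbol is an independent geometric number of copies of that symbol. Discarding it loses no information and makes the output alphabet finite.

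The support of $K$ contains two consecutive integers. So with positive probability the occupancy falls by one if it is positive, and stays at zero otherwise. For any input and initial state, the buffer is therefore empty at time $2m$ with positive probability. Hence the FSC is indecomposable and has capacity $\lim_n\max I^\circ_{n,m}$ \cite[Theorems 4.6.3, 4.6.4]{gal}.
\end{IEEEproof}

\begin{rem}[A totally ordered family]
The $R_t$ have the same law as the $K_t$, so buffers can be placed in series. Take the parameters $1,2,4,\dots,2^j$. Each added buffer degrades the channel, so all information rates are non-increasing in $j$. The total size is less than $2^{j+2}$. The proof above, applied to the last buffer, bounds the error by $\varepsilon_{2^j}$.\hfill$\square$
\end{rem}

\subsection{Optimality}

Take the input $\cX_\alpha$ and let $E_i=\mathbf 1\{Y_i\ne Y_{i-1}\}$. The pairs $(G_i,E_i)$, $i\ge2$, are i.i.d.\ copies of a pair $(G,E)$. Define
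\[
v_\alpha=\mu^3\,\E\,\Var(G\mid E)=\sigma^2-\mu^3\,\frac{\mathsf{Cov}(G,E)^2}{\Var E}.
\]
We have $v_\alpha>0$, because $E=0$ is compatible with every value of $G$. As $\alpha\to0$, the covariance is $O(\alpha)$ and $\Var E\ge c\alpha$, so $v_\alpha\to\sigma^2$. A direct calculation gives $v_{1/2}=\sigma^2-\mu\pr^2/(1-\pr^2)$.

Given only the output, $\Gamma_i$ is still a random walk, and any schedule has to follow it. The next lemma shows that the input and the output together determine this walk up to a bounded error. So information about its large-scale shape is information about the input. The proof is in Appendix \ref{app_loc}.

\begin{lem}[Localization]\label{lem_loc}
For any DRC and any $\alpha\in(0,1)$, under the input $\cX_\alpha$,
\[
\sup_{i\ge1}\ \E\,\Var(\Gamma_i\mid\cX,\cY)<\infty .
\]
\end{lem}

\begin{thm}[Converse]\label{thm_conv}
For any DRC and any $\alpha\in(0,1)$, under the input $\cX_\alpha$,
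\[
\liminf_{m\to\infty}\ m^2\,\liminf_{n\to\infty}\ \inf\,(I^\circ_{n,m}-I_n)\ \ge\ \frac{\pi^2v_\alpha}2,
\]
where the infimum is over all schedules of size $2m$.
\end{thm}
\begin{IEEEproof}
Fix $\theta\in(0,\pi)$ and a small $\delta>0$. Constants may depend on $\alpha$ and $\theta$, and those in $O(\log n)$ also on $m$ and $\delta$. The symbol $o(1)$ refers to $n\to\infty$ followed by $m\to\infty$, uniformly over schedules. Put
\[
u=\frac{2m}\mu,\qquad\ell=\Big\lfloor\frac{\delta u^2\mu^3}{v_\alpha}\Big\rfloor,\qquad J=\Big\lfloor\frac{\mu n-n^{2/3}}\ell\Big\rfloor .
\]

\emph{The schedule follows the walk.} The symbol $Y_i$ is released at a time between $\Gamma_i$ and $\Gamma_{i+2m}$. For $j\in[J]$, let $T_j$ be the minimum of $n+1$ and the release time of $Y_{j\ell-2m}$. Then $T=T_{[J]}$ is a function of $(S_0,R_{[n]})$. Since $T_j\le\Gamma_{j\ell}$, causality shows that $T_j$ is also a function of $(\Omega,\Gamma_{[j\ell]},X_{[\Gamma_{j\ell}]})$. Hence
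\[
V_j=(\Gamma_{j\ell}-T_j)/u
\]
is independent of $(G_i,E_i)_{i>j\ell}$. With probability $1-o(1)$ we have $\Gamma_{J\ell}\le n$, and then $0\le V_j\le(\Gamma_{j\ell}-\Gamma_{j\ell-2m})/u$. The right side tends to $1$ in probability, uniformly in $j$.

Given $X_n$, the variables $(X_t,K_t)_{t>n}$ are independent of $(\Omega,X_{[n]},K_{[n]})$. Also $H(X_n,N_n)=O(\log n)$. So \eqref{eq_gap} gives
\begin{equation}\label{eq_c1}
n(I^\circ_{n,m}-I_n)\ge I(\cX;T\mid\cY)-O(\log n).
\end{equation}

\emph{Replacing the input by the walk.} Let $A_j=\Gamma_{j\ell}/u+U_j$, where the $U_j$ are independent centered Gaussians of variance $\delta^4$, and let $A=A_{[J]}$. By Lemma \ref{lem_loc} and the Gaussian bound on entropy,
\[
I(A;T\mid\cX,\cY)\le\sum_j\big[h(A_j\mid\cX,\cY)-h(U_j)\big]\le\frac J2\log\Big(1+\frac{O(1)}{u^2\delta^4}\Big)=J\,o(1).
\]
Therefore
\begin{equation}\label{eq_c2}
I(\cX;T\mid\cY)\ge h(A\mid\cY)-h(A\mid T,\cY)-J\,o(1).
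\end{equation}

\emph{The first entropy.} For $j\ge2$ let
\[
\Xi_j=\frac1u\sum_{i=(j-1)\ell+1}^{j\ell}\big(G_i-\E[G_i\mid E_i]\big).
\]
It differs from $(\Gamma_{j\ell}-\Gamma_{(j-1)\ell})/u$ by a function of $\cY$. It has mean zero and variance $\delta+o(1)$, and $\E|\Xi_j|^3=O(\delta^{3/2})$ for large $m$. Given $\cY$, the $G_i$ are independent, and each one with $i\ge2$ has one of two laws. So the conditional law of $\Xi_2$ converges weakly, in probability, to the centered Gaussian law of variance $\delta$. Mutual information is lower semicontinuous, and Fatou's lemma gives
\[
h(\Xi_2+U_2\mid\cY)=h(U_2)+I(\Xi_2;\Xi_2+U_2\mid\cY)\ge\tfrac12\log(2\pi e\delta)-o(1).
\]
Expand $h(A\mid\cY)$ by the chain rule and condition the $j$th term further on $\Gamma_{[(j-1)\ell]}$. This yields
\begin{equation}\label{eq_c3}
h(A\mid\cY)\ge h(U_1)+(J-1)\big(\tfrac12\log(2\pi e\delta)-o(1)\big).
\end{equation}

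\emph{The second entropy.} Expanding backward,
\begin{equation}\label{eq_c4}
h(A\mid T,\cY)\le O(\log n)+\sum_{j<J}h(A_j\mid A_{j+1},T_j,\cY).
\end{equation}
Let $f$ be bounded with two bounded derivatives, and equal to $2\theta\tan(\theta(x-\frac12))$ on a neighborhood of $[0,1]$. On that neighborhood $2f'-f^2=4\theta^2$. Write $V=V_j$ and $\Xi=\Xi_{j+1}$. They are independent, so Taylor's formula gives
\begin{align*}
\E\big(\Xi-\delta f(V+\Xi)\big)^2&=\delta-\delta^2\,\E\big[2f'(V)-f(V)^2\big]+O(\delta^{5/2})+o(1)\\
&=\delta-4\theta^2\delta^2+O(\delta^{5/2})+o(1).
\end{align*}
The same estimate holds for the second moment of
\[
Q=\Xi+U_{j+1}-U_j-\delta f(V+\Xi+U_{j+1}),
\]
because the added terms have $L^2$ norm $O(\delta^2)$. Both $V+\Xi+U_{j+1}$ and $A_j+Q$ are functions of $(A_{j+1},T_j,\cY)$. Hence
\begin{equation}\label{eq_c5}
h(A_j\mid A_{j+1},T_j,\cY)\le\tfrac12\log(2\pi e\,\E Q^2)\le\tfrac12\log(2\pi e\delta)-2\theta^2\delta+O(\delta^{3/2})+o(1).
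\end{equation}

Now $J/n=(1+o(1))\,v_\alpha/(4m^2\delta)$. Combining \eqref{eq_c1}--\eqref{eq_c5},
\[
m^2(I^\circ_{n,m}-I_n)\ge\tfrac12\theta^2v_\alpha-O(\sqrt\delta)-o(1).
\]
Let $\delta\to0$ and then $\theta\to\pi$.
\end{IEEEproof}

Theorems \ref{thm_buf} and \ref{thm_conv}, with $\alpha\to0$ and with $\alpha=\frac12$, give the following.

\begin{cor}[Optimal Error]\label{cor_opt}
For every DRC, as $m\to\infty$,
\[
\inf_{\text{schedules of size }2m}\ \ \sup_{\cX\text{ stationary}}\ \ \limsup_{n\to\infty}\,(I^\circ_{n,m}-I_n)=(1+o(1))\,\frac{\pi^2\sigma^2}{2m^2},
\]
and the buffered channel attains this asymptotically. Its SIR exceeds that of the DRC by $\Theta(m^{-2})$. For the BDC with deletion probability $p$, the excess is $(1+o(1))\,\pi^2p(1-p)/(2m^2)$.\hfill$\blacksquare$
\end{cor}

\section{Conclusions}\label{sec_conc}

With a window that does not grow with the block length, clipping the drift approximates the DRC for all inputs only in the symmetric case. Its worst-case error is then $\Theta(1/m)$. A buffer with the same number of timing states covers every DRC and always gives upper bounds. Its worst-case error is asymptotic to $\pi^2\sigma^2/(2m^2)$, which is the least possible for a causal buffer.

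Our upper bounds on the error hold for all inputs and hence for the capacities. Our lower bounds use Markov inputs. We have not determined the signs of $\kappa$ and $\kappa_{1/2}$ in Theorem \ref{thm_first}, and we have not shown that $C^\circ(m)-C$ has exact order $m^{-2}$. Theorem \ref{thm_order} leaves open whether the SIRs of the clipped SDRC are monotone in $m$. Finally, Theorem \ref{thm_conv} covers the schedules of Definition \ref{def_sched}, and we make no claim about FSCs of other kinds.

\appendices

\section{Proof of Lemma \ref{lem_sparse}}\label{app_sparse}

The run lengths of $\cX_\alpha$ are i.i.d.\ copies of a geometric variable $L$ with mean $1/\alpha$. Put
\[
\mathcal E=\tfrac12\E\log(2\pi e\sigma^2L)=\tfrac12\log\tfrac1\alpha+O(1).
\]
We compare the equivocation rates of the two channels with $\alpha\mathcal E$.

\subsection{The DRC}

Reveal $X_1$ and the number of output symbols produced by each input run, in the manner of \cite{dmp}. This gives
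\[
h_2(\alpha)-I_{(\alpha)}\ge\alpha H(L\mid N_L)=\alpha\big[H(L)-H(N_L)+H(N_L\mid L)\big].
\]
Here $H(L)=\log(e/\alpha)-O(\alpha)$. Since $N_L$ has mean $\mu/\alpha$, we have $H(N_L)\le\log(e\mu/\alpha)+O(\alpha)$.

Let $z=(k-\mu l)/(\sigma\sqrt l)$. The local limit theorem \cite[Ch.~VII]{pet} states that, uniformly in $k$,
\[
\Prob(N_l=k)=(2\pi\sigma^2l)^{-1/2}\big(e^{-z^2/2}+O(l^{-1/2})\big).
\]
Evaluating $z$ at $k=N_l$, we get
\[
H(N_l)\ge\tfrac12\log(2\pi e\sigma^2l)-\E\log\big(1+O(l^{-1/2})e^{z^2/2}\big).
\]
For $l\ge2$ there are $O(\sqrt{l\log l})$ values of $k$ with $z^2\le\log l$, and each contributes $O(1/l)$ to the last term. The other values have total probability $O(l^{-1/2})$ by the Berry--Esseen theorem. On them the integrand is $O(1+z^2)$, so they contribute $O(l^{-1/4})$ by the Cauchy--Schwarz inequality. Since $\E L^{-1/4}=O(\alpha^{1/4})$,
\begin{equation}\label{eq_free}
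h_2(\alpha)-I_{(\alpha)}\ge\alpha\big[\mathcal E-\log\mu-O(\alpha^{1/4})\big].
\end{equation}
This proves (i).

\subsection{The Clipped SDRC}

Let $\phi(l)=\E(D_l-D_0)^2$ for the stationary chain. We first show that for some constant $l_0$ and all $l$,
\begin{equation}\label{eq_var}
\phi(l)\le\sigma^2l+O(l/m)-c\,\frac{l^{3/2}}m\,\mathbf 1\{l_0\le l\le m^2\}.
\end{equation}
Let $\beta(d)$ be the mean step from $d$. By Lemma \ref{lem_coup}, $\beta(-m)\ge0$, $\beta(m)=-p(1-p)$, and $\beta(d)=-p^{m-d+1}$ for $|d|<m$. Moreover $\phi(1)\le\sigma^2+O(1/m)$, and
\[
\phi(t+1)-\phi(t)=\phi(1)+2\,\E[(D_t-D_0)\beta(D_t)].
\]
The event $D_t=-m$ contributes at most zero to the last expectation. The interior states contribute at most $\lambda_m\sum_jjp^{j+1}=O(1/m)$. Let $\nu_l$ count the visits to $m$ at times in $[0:l-1]$. Summing over $t$,
\[
\phi(l)\le\sigma^2l+O(l/m)-2p(1-p)\,\E[(m-D_0)\nu_l].
\]
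Let $l_0\le l\le m^2$, and condition on a value of $D_0$ with $\sqrt l/2\le m-D_0\le\sqrt l$. Such values have total probability at least $c\sqrt l/m$. Since $D_{l-1}\le m$,
\[
\sum_{t=1}^{l-1}(K_t-K^\star_t)^+\ge N_{l-1}-(l-1)-\sqrt l .
\]
By the central limit theorem, the left side has mean at least $c\sqrt l$. Its $t$th term has mean at most $\frac p{1-p}\Prob(D_t=m\mid D_0)$, because overshoots are geometric. So $\E[\nu_l\mid D_0]\ge c\sqrt l$, and \eqref{eq_var} follows.

Next we describe $X_{[n]}$ given $\oY^\star$. A symbol deleted by the clipped channel is also deleted by the SDRC. So a run vanishes with probability at most $\E p^L=O(\alpha)$. The output positions of the vanished runs, with multiplicity, can therefore be described with $O(\alpha^2\log\frac1\alpha)$ nats per input symbol. Together with $X_1$ and $\oY^\star$, they determine the number $M$ of output symbols produced by each run.

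Given $M=k$, we encode the run length with probabilities proportional to
\[
q(l\mid k)=(2\pi\sigma^2l)^{-1/2}\exp\Big(-\frac{(l-k)^2}{2\sigma^2l}\Big).
\]
For $k\ge0$, this function of $l>0$ is unimodal and has integral $1$. Its maximum on $l\ge1$ is $O((k+1)^{-1/2})$. So $\sum_{l\ge1}q(l\mid k)\le1+O((k+1)^{-1/2})$. Since $M$ dominates a Binomial$(L,1-p)$ variable, $\E(M+1)^{-1/2}=O(\sqrt\alpha)$.

The difference $M-L$ is the increment of $D$ over the run. The chain $D$ is independent of the input and converges in law to $\varpi_m$. Hence
\[
h_2(\alpha)-I^\star_{(\alpha)}(m)\le\alpha\,\E\Big[\tfrac12\log(2\pi\sigma^2L)+\frac{\phi(L)}{2\sigma^2L}\Big]+O(\alpha^{3/2}).
\]
For $m=\lfloor\alpha^{-2/3}\rfloor$ and small $\alpha$, \eqref{eq_var} bounds the right side by $\alpha[\mathcal E-c\alpha^{1/6}]$. Comparing with \eqref{eq_free} for $\mu=1$ gives $I^\star_{(\alpha)}(m)-I_{(\alpha)}\ge c\alpha^{7/6}$, which is (ii).\hfill$\blacksquare$

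\section{Proof of Lemma \ref{lem_eps}}\label{app_eps}

Let $L=2m+2$. Put $\psi(x)=\sqrt{2/L}\,\sin(\pi(x+1)/L)$ on $[-1,L-1]$, and $\psi=0$ elsewhere. Then $\xi=\psi^2$ on the integers, and $\psi$ is Lipschitz with constant $\lambda=\pi\sqrt2\,L^{-3/2}$. With $f_w=\psi(w-K)$,
\[
\varepsilon_m=\sum_{w\in\mathbb Z}e_w,\qquad e_w=\E\Big[f_w^2\log\frac{f_w^2}{\E f_w^2}\Big].
\]

First let $w-\mu\notin[0,2m]$. Since $f_w^2\le\E f_w^2/P_K(K)$, we have $e_w\le\E[f_w^2\log(1/P_K(K))]$. The sum of $\psi(w-k)^2$ over these $w$ is $O(\lambda^2(k+1)^3)$. So these terms contribute $O(L^{-3})$.

Now let $w-\mu\in[0,2m]$ and $g_w=\psi(w-\mu)$. The function $t^2\log t^2-t^2+1$ has a negative fourth derivative on $t>0$. So it is at most its cubic Taylor polynomial $2(t-1)^2+\frac23(t-1)^3$. Thus
\[
e_w\le\E\Big[f_w^2\log\frac{f_w^2}{g_w^2}-f_w^2+g_w^2\Big]\le2\,\E(f_w-g_w)^2+\frac{2\lambda^3\,\E|K-\mu|^3}{3g_w}.
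\]
The number $g_w$ is at least $2\lambda/\pi$ times the distance from $w-\mu$ to $\{-1,L-1\}$. So the last terms sum to $O(\lambda^2\log L)=O(L^{-3}\log L)$.

For non-integer $x$ we have $\sum_{w\in\mathbb Z}\psi'(w-x)^2=\pi^2/L^2$. By the Cauchy--Schwarz inequality,
\[
\sum_w\big(\psi(w-k)-\psi(w-\mu)\big)^2\le\frac{\pi^2(k-\mu)^2}{L^2}.
\]
Hence $\varepsilon_m\le2\pi^2\sigma^2/L^2+O(L^{-3}\log L)$.\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem_loc}}\label{app_loc}

We write the input symbols as $\pm1$. Constants may depend on $\alpha$, but not on $i$.

\subsection{Choice of a Block Length}

We show that for some $k$,
\begin{equation}\label{eq_k}
I(X_{[k]};Y_{[N_k]})-H(N_k)>3 .
\end{equation}
Let $k=s^3$ and cut the input into $s$ blocks of length $s^2$. Let $P_j$ and $P'_j$ be the sums of $X_t$ and of $K_tX_t$ over block $j$. Let $Q_j$ be the sum of the $Y_i$ with $i\le N_k$ and $\mu(j-1)s^2<i\le\mu js^2$. Then $Q_j-P'_j=\sum_tc_tX_t$, where the $c_t$ depend only on $K_{[k]}$ and satisfy
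\[
|c_t|\le K_t,\qquad\sum_t|c_t|\le2\max_{t\le k}|N_t-\mu t|+2 .
\]
The input has summable correlations. So, given $K_{[k]}$, this difference has mean zero and variance $O(\sum_tc_t^2)$, which is $O(s^{3/2}\log s)$ in probability.

By the central limit theorem for Markov chains, $(P_j,Q_j)/s$ therefore converges in law, uniformly in $j$, to a centered Gaussian pair with covariance $\mu(1-\alpha)/\alpha\ne0$. The absolute values of such a pair are dependent. By lower semicontinuity, $I(|P_j|;|Q_j|)\ge c$ for all $j$ when $s$ is large. The $|P_j|$ are independent, since they depend on disjoint sets of flips. So $I(X_{[k]};Y_{[N_k]})\ge cs$, whereas $H(N_k)=O(\log s)$. Fix a $k$ that satisfies \eqref{eq_k}.

\subsection{A Test for the Alignment}

Let $q$ be the law of $N_k$, and let $q_0(j)=(1-\pr)\pr^j$ for $j\ge0$. Let
\[
\rho(x,y)=\Prob(X_{[k]}=x\mid Y_{[N_k]}=y)/\Prob(X_{[k]}=x),
\]
with $\rho=1$ if $y$ has probability zero. For every fixed $y$, $\E\rho(X_{[k]},y)=1$.

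Fix $i$. For $t,r\ge1$, let $x_1,\dots,x_r$ be the $r$ consecutive blocks of $k$ inputs that follow position $t$. Given lengths $j_0,\dots,j_r$, let $y_0,\dots,y_r$ be the consecutive pieces of $Y_{i+1}Y_{i+2}\cdots$ with these lengths. Put
\[
\Lambda_r(t)=\sum_{j_0+\dots+j_r\le2\mu kr}q_0(j_0)\prod_{l=1}^rq(j_l)\,\rho(x_l,y_l).
\]
We say that $t$ \emph{passes} test $r$ if $\Lambda_r(t)\ge e^{2r}$. This event depends only on $(\cX,\cY)$.

Consider $t=\Gamma_i$. The true lengths appear in the sum except with probability $O(e^{-cr})$. The true $j_0$ has law $q_0$. The logarithm of the true term is $\log q_0(j_0)$ plus a sum of $r$ variables. These are i.i.d., because $\rho(-x,-y)=\rho(x,y)$, and their mean exceeds $3$ by \eqref{eq_k}. They have a finite negative exponential moment, since $\E\rho^{-1}\le1$ under the true joint law and $\sum_jq(j)^{1/2}<\infty$. By the Chernoff bound,
\begin{equation}\label{eq_true}
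\Prob(\Gamma_i\text{ fails test }r)=O(e^{-cr}).
\end{equation}

Now condition on all the $K_t$. Except with probability $O(e^{-cr})$, the outputs used by test $r$ are copies of inputs with indices in $[\Gamma_i:\Gamma_i+3kr]$. If $|t-\Gamma_i|>3kr$, the blocks $x_1,\dots,x_r$ lie on one side of this interval. Condition also on the inputs in the interval. Each transition probability of the input, forward or backward, is at most twice the stationary probability $\frac12$. So the conditional law of the blocks is at most $2^r$ times the product of their stationary laws. Hence $\Lambda_r(t)$ has conditional mean at most $2^r$, and $t$ passes with conditional probability at most $e^{-r}$. A union bound gives
\begin{equation}\label{eq_false}
\Prob\big(\text{some }t\text{ with }3kr<|t-\Gamma_i|\le3k(r+1)\text{ passes test }r\big)=O(e^{-cr}).
\end{equation}

Let $\Gamma'$ be a conditionally independent copy of $\Gamma_i$ given $(\cX,\cY)$. The triples $(\cX,\cY,\Gamma')$ and $(\cX,\cY,\Gamma_i)$ have the same law, so \eqref{eq_true} also holds for $\Gamma'$. With \eqref{eq_false}, this gives
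\[
\Prob\big(3kr<|\Gamma'-\Gamma_i|\le3k(r+1)\big)=O(e^{-cr})\qquad(r\ge1).
\]
Therefore $\E\,\Var(\Gamma_i\mid\cX,\cY)=\frac12\E(\Gamma'-\Gamma_i)^2$ is bounded uniformly in $i$.\hfill$\blacksquare$

\end{document}
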